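# Split symmetries from the heterotic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct orbifold GUTs on $T^2/\mathbb Z_2$ in which $U(1)_A$ flux generates three families and makes their scalar partners heavy, while gauge and Higgs fields form supersymmetric split multiplets. In contrast to earlier models of this kind, the bulk and fixed point anomalies cancel without any localized fields. The required pairing of hypermultiplets is automatic for the $E_8\times E_8$ string on the Enriques Calabi–Yau manifold. We give two explicit configurations that satisfy the integral Bianchi identity without five-branes and, for a large torus, have no tachyonic gauge field modes in the root directions. The first has $SO(10)$ in the bulk and Pati–Salam, Georgi–Glashow and flipped $SU(5)$ fixed points. The second has $SU(5)$ in the bulk and yields the Standard Model group, three families, one pair of Higgs doublets and no exotics. Moduli stabilization is not addressed.

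## 1 Introduction

Quarks and leptons fill three complete GUT multiplets, while the gauge and Higgs bosons do not. Buchmuller, Dierigl, Ruehle and Schweizer proposed to tie this fact to supersymmetry breaking [1]. They added a $U(1)_A$ factor to the six-dimensional $SO(10)$ orbifold GUT [2]. Its magnetic flux replicates a charged **16**-plet and gives large masses to the scalar components [3]. Neutral fields feel only the boundary conditions and form split multiplets with $\mathcal N=1$ supersymmetry.

The consistency of this proposal has remained an open question. Ref. [1] leaves out the gravitational anomalies and the effect of $SO(10)$ breaking on the fixed point anomalies. The bulk anomalies were later canceled by adding singlets. However, the resulting model is absent from the classification of toric F-theory vacua, which contains only variants with charged **10**-plets [4]. A single charged **16**-plet also leaves one family massless [5]. Two such fields allow a realistic fit [6], but the gravitational, $U(1)_A$ and fixed point anomalies of that model have not been canceled [7]. A type I model with related supersymmetry breaking is driven to a tachyonic regime [8].

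In this paper we obtain models of split symmetries in which these anomalies cancel, and we derive them from ten dimensions. We first show that a bulk tensor field cannot cancel the fixed point anomalies of the models [1, 6]. With at most two charged **16**-plets there is exactly one way to avoid this obstruction and obtain three complete families. We then realize this solution, with neutral Higgs fields, in the heterotic string. A variant with bulk group $SU(5)$ removes all vector-like exotics.

We use the Enriques Calabi–Yau manifold [9], on which supersymmetric bundles were studied in [10], and line bundles on K3 [11]. Heterotic flux on the torus of $K3\times T^2$ was considered in [12], magnetized heterotic orbifolds in [13], and anisotropic compactifications with freely acting twists in [14]. Supersymmetric line bundle models with the MSSM spectrum are known on other manifolds [15]. What is new here is a complete set of such data that realizes the mechanism of [1].

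Sec. 2 treats the six-dimensional theory. The ten-dimensional consistency conditions and the zero modes are derived in Sec. 3, and the two models are given in Sec. 4. Scalar masses and Yukawa matrices are discussed in Sec. 5.

## 2 SO(10) GUT in six dimensions

Consider $SO(10)\times U(1)_A$ supergravity on $T^2/\mathbb Z_2$ with fixed points $\zeta_i$, $i\in\{\mathrm{I,PS,GG,fl}\}$. As in [1], twists $P_i$ preserve $SO(10)$, the Pati–Salam group, $SU(5)\times U(1)_X$ and flipped $SU(5)$, respectively. A component $\kappa$ of a **16**-plet has parities $\eta_i\,p_i(\kappa)$, where $\eta_i=\pm$ can be chosen for each multiplet and the $p_i$ are

| $\kappa$ | I | PS | GG | fl |
|---|---|---|---|---|
| $l$ | + | + | + | + |
| $q$ | + | + | − | − |
| $d^c,n^c$ | + | − | + | − |
| $u^c,e^c$ | + | − | − | + |

Let $M>0$ be the number of flux quanta that a field feels on the covering torus; Ref. [1] has $M=6$. The number of zero modes is [16]

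$$N_\kappa=\frac M2+\frac14\sum_i\eta_i\,p_i(\kappa),\qquad \prod_i\eta_i=(-1)^M. \tag{1}$$

The columns of the table are orthogonal. A set of **16**-plets with positive charges $q_a$ therefore yields complete families if and only if

$$\sum_a\eta_i^a=0\qquad\text{for } i=\mathrm{PS,GG,fl}. \tag{2}$$

This is impossible for a single **16**-plet.

A second condition comes from the fixed point anomalies. We normalize curvatures such that $\mathrm{ch}=\mathrm{tr}\,e^F$ and $p_1=\frac12\mathrm{tr}R^2$. The anomaly localized at $\zeta_i$ is [17]

$$I_6^i=\frac14\sum_{\rm hypers}\Big[\mathrm{tr}\big(\eta_iP_i\,e^{\tilde F+qF_A}\big)\,\hat A(R)\Big]_6 , \tag{3}$$

where $\tilde F$ is the $SO(10)$ field strength. Gauginos do not contribute, because opposite roots have equal parity. At $\zeta_{\rm PS}$ the components $(\mathbf4,\mathbf2,\mathbf1)$ and $(\bar{\mathbf4},\mathbf1,\mathbf2)$ of a **16**-plet have opposite parity. This gives

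$$I_6^{\rm PS}\supset\frac12\Big(\sum_aq_a\eta^a_{\rm PS}\Big)F_A\big(\mathrm{tr}F_L^2-\mathrm{tr}F_R^2\big). \tag{4}$$

Singlets and **10**-plets do not contribute to this left-right odd term.

A bulk tensor field with localized couplings cancels only anomalies of the form $X_2\tilde X_4+\tilde X_2X_4$. Here $X_2,\tilde X_2$ are Abelian field strengths and $X_4,\tilde X_4$ are the factors of the bulk anomaly [17, 18]. The latter are $SO(10)$ invariant and hence left-right even. Without localized fields one therefore needs

$$\sum_aq_a\eta^a_{\rm PS}=0. \tag{5}$$

This fails for the single charged field of [1] and for the charges $(2,1)$ of [6]. Both models require additional fermions or axions at $\zeta_{\rm PS}$.

For two charged **16**-plets, Eq. (2) requires opposite parities at three fixed points. Eq. (5) then gives $q_1=q_2$, and the product rule in (1) forces opposite parities at $\zeta_{\rm I}$ too. We call two hypermultiplets with equal gauge quantum numbers and opposite parities at all fixed points a *pair*. A pair has $N_\kappa=M$ for every $\kappa$. The unique three-family solution with at most two charged **16**-plets is thus one pair with $M=3$.

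This solution extends to a complete model. Take one tensor multiplet and the following hypermultiplets, all arranged in pairs:

$$2\times\mathbf{16}_1+2\times\mathbf{16}_0+6\times\mathbf{10}_0+96\times\mathbf1_1+4\times\mathbf1_2+66\times\mathbf1_0 . \tag{6}$$

The two members of each pair cancel in (3), so $I_6^i=0$ at every fixed point. The neutral **10**- and **16**-plets can be given the parities used in [1] for the Higgs fields of electroweak and $B-L$ breaking, since these already form pairs.

In the bulk there are $n_H=290$ hypermultiplets and $n_V=46$ vector multiplets. Since $n_H-n_V=244$, the irreducible gravitational anomaly vanishes. The remainder is [19]

$$I_8=\frac1{16}(\mathrm{tr}R^2)^2-\frac1{96}\mathrm{tr}R^2\,\mathrm{Tr}F^2+\frac1{24}\mathrm{Tr}F^4,$$

where $\mathrm{Tr}=\mathrm{tr}_{\rm hypers}-\mathrm{tr}_{\rm adj}$. With $\mathrm{tr}$ the trace in the **10**, we use

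$$\mathrm{tr}_{16}\tilde F^2=2\,\mathrm{tr}\tilde F^2,\qquad \mathrm{tr}_{16}\tilde F^4=-\mathrm{tr}\tilde F^4+\tfrac34(\mathrm{tr}\tilde F^2)^2,$$
$$\mathrm{tr}_{45}\tilde F^2=8\,\mathrm{tr}\tilde F^2,\qquad \mathrm{tr}_{45}\tilde F^4=2\,\mathrm{tr}\tilde F^4+3(\mathrm{tr}\tilde F^2)^2.$$

The spectrum (6) gives $\mathrm{Tr}F^2=6\,\mathrm{tr}\tilde F^2+144F_A^2$ and $\mathrm{Tr}F^4=24F_A^2\,\mathrm{tr}\tilde F^2+192F_A^4$. Hence

$$I_8=\frac1{16}\big(\mathrm{tr}R^2-\mathrm{tr}\tilde F^2-8F_A^2\big)\big(\mathrm{tr}R^2-16F_A^2\big), \tag{7}$$

which the ordinary Green–Schwarz term cancels. The tensor field strength has no localized sources. The squared $\delta$-functions that had to be regularized in [1] therefore do not arise.

As a check, integrate (7) over the orbifold with $\int F_A=3/2$:

$$I_6=F_A\Big(48F_A^2+3\,\mathrm{tr}\tilde F^2-\tfrac92\,\mathrm{tr}R^2\Big). \tag{8}$$

This is the anomaly of the charged zero modes. They are three $\mathbf{16}_1$, 144 $\mathbf 1_1$ and 12 $\mathbf 1_2$, with $\sum q^3=288$ and $\sum q=216$.

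## 3 Flux and Green–Schwarz mechanism in ten dimensions

The pairing has a geometric origin. Let $S$ be a K3 surface with a free involution $\sigma$, and let $Y=S/\sigma$ be the Enriques surface. We compactify the $E_8\times E_8$ string on

$$X=(S\times T^2)/\mathbb Z_2 ,$$

where $\mathbb Z_2$ acts by $\sigma$ on $S$ and by reflection on $T^2$. The manifold $X$ is smooth. For a large torus it looks like $T^2/\mathbb Z_2$, with no twisted states. The projection $p:X\to Y$ has fibre $T^2$ and four disjoint sections $s_i:Y\to Y_i\subset X$, one over each $\zeta_i$.

We need the following facts [20]. One has $\pi_1(Y)=\mathbb Z_2$, $c_2(Y)=12$, $\chi(\mathcal O_Y)=1$ and

$$\mathrm{Pic}\,Y=H^2(Y,\mathbb Z)\simeq U\oplus E_8(-1)\oplus\mathbb Z_2 .$$

Here $U$ is the hyperbolic plane, and the canonical class $K_Y$ generates the torsion. A generic $Y$ contains no smooth rational curves, and its Kähler cone is then a full component of the positive cone. We take such a $Y$ and choose the Kähler class $J$ in $U\otimes\mathbb R$. Classes in $E_8(-1)$ are written as vectors of the Euclidean $E_8$ lattice, with $\int_Yv\wedge v'=-v\cdot v'$. All of them are orthogonal to $J$, so they define anti-self-dual fluxes on $S$ that preserve 6d supersymmetry.

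An Abelian gauge background is specified by a class $c\in H^2(X,\mathbb Z)\otimes\Lambda$, where $\Lambda$ is the root lattice of the gauge group. We choose

$$c=p^*\omega+\sum_i[Y_i]\otimes\lambda_i,\qquad \omega\in E_8(-1)\otimes\Lambda, \tag{9}$$
$$\lambda_{\rm I}=Q,\quad\lambda_{\rm PS}=w_1,\quad\lambda_{\rm GG}=w_2,\quad\lambda_{\rm fl}=-w_1-w_2 ,$$

with $Q,w_1,w_2\in\Lambda$. A root $\alpha$ then sees a line bundle $L_\alpha$ of class $v_\alpha=\omega\cdot\alpha$ on $Y$, and the line bundle

$$\ell_\alpha=\mathcal O\Big(\sum_i(\lambda_i\cdot\alpha)\,\zeta_i\Big)$$

on the torus. The latter has flux $M_\alpha=Q\cdot\alpha$ and parity $(-1)^{\lambda_i\cdot\alpha}$ at $\zeta_i$. Thus $Q$ generates $U(1)_A$ and $w_{1,2}$ are discrete Wilson lines. If $M_\alpha=0$, then $\ell_\alpha$ is trivial exactly when $w_1\cdot\alpha$ and $w_2\cdot\alpha$ are both even.

Without five-branes, anomaly cancellation requires the integral Bianchi identity [21]

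$$z\equiv\tfrac12\,c\cdot c+c_2(X)=0\quad\text{in }H^4(X,\mathbb Z). \tag{10}$$

The reflection acts by $-1$ on the tangent space of the torus. Hence $TX\simeq p^*(TY\oplus K_Y)$, and each $Y_i$ has normal bundle $K_Y$. It follows that

$$c_2(X)=12[T^2],\qquad [Y_i][Y_j]=\delta_{ij}\,s_{i*}K_Y,\qquad [Y_i]\,p^*v=s_{i*}v .$$

Inserting (9) and identifying $H^4(X,\mathbb Z)$ with $H_2(X,\mathbb Z)$, we find

$$z=\Big(12+\tfrac12\int_Y\omega\cdot\omega\Big)[T^2]+\sum_is_{i*}\big(\omega\cdot\lambda_i+\tfrac12\lambda_i^2K_Y\big). \tag{11}$$

To decide when this vanishes, including torsion, we use the Serre spectral sequence of $p$. The monodromy acts by $-1$ on $H_1(T^2)=\mathbb Z^2$. The mixed term is therefore $H_1(Y;\mathbb Z^2_-)=H_1(\mathbb Z_2;\mathbb Z_-^2)=0$, and the kernel of $p_*$ on $H_2(X,\mathbb Z)$ is generated by $[T^2]$. Since $[T^2]\cdot[Y_{\rm I}]=1$, the class $z$ vanishes if and only if $z\cdot[Y_{\rm I}]$ and $p_*z$ vanish. From (11),

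$$z\cdot[Y_{\rm I}]=12+\tfrac12\int_Y\omega\cdot\omega,\qquad p_*z=\omega\cdot Q+\Big(\tfrac12\sum_i\lambda_i^2\Big)K_Y .$$

The class $\omega\cdot Q$ lies in the free summand, and $w_1^2,w_2^2$ are even. The Bianchi identity is thus equivalent to

$$\tfrac12\int_Y\omega\cdot\omega=-12,\qquad\omega\cdot Q=0,\qquad\tfrac12Q^2+w_1\cdot w_2\in2\mathbb Z. \tag{12}$$

A Cartan generator $\mu$ becomes massive in six dimensions precisely when $\omega\cdot\mu\ne0$ [11]. The second condition therefore says that $U(1)_A$ is a massless 6d gauge symmetry.

The roots with $v_\alpha=0$ give the non-Abelian 6d gauge bosons. To avoid the Nielsen–Olesen instability we require that they feel no flux:

$$v_\alpha=0\ \Rightarrow\ Q\cdot\alpha=0. \tag{13}$$

Such a root has parity $+$ at $\zeta_{\rm I}$. It yields a 4d vector multiplet if $w_1\cdot\alpha$ and $w_2\cdot\alpha$ are both even, and no zero mode otherwise.

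Now let $v_\alpha\neq0$. The bundles $L_\alpha$, $L_\alpha\otimes K_Y$ and their duals are non-trivial and have degree zero with respect to $J$, so they have no sections. By Serre duality only $H^1$ can be non-zero, and Riemann–Roch gives

$$h^1(Y,L_\alpha)=h^1(Y,L_\alpha\otimes K_Y)=n_\alpha,\qquad n_\alpha=\tfrac12v_\alpha^2-1. \tag{14}$$

These two spaces are the $\sigma$-even and $\sigma$-odd parts of $H^1(S,L_\alpha)$, which counts 6d hypermultiplets. The roots $\pm\alpha$ thus give exactly $n_\alpha$ pairs in the sense of Sec. 2. All fixed point anomalies (3) vanish, whatever the Wilson lines.

Left-handed 4d fermions of weight $\alpha$ correspond to the $\mathbb Z_2$ invariants in $H^1(S,L_\alpha)\otimes H^0(T^2,\ell_\alpha)$. The first factor is $n_\alpha$ copies of the regular representation. Their number is therefore

$$N_\alpha=\begin{cases}n_\alpha M_\alpha,&M_\alpha>0,\\ n_\alpha,&M_\alpha=0\text{ and }w_1\cdot\alpha,\ w_2\cdot\alpha\text{ even},\\0,&\text{otherwise}.\end{cases} \tag{15}$$

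This counts all zero modes, including vector-like ones. Fields with flux come in complete GUT multiplets, and only neutral fields can be split.

## 4 Two models

We decompose each $E_8$ under $SU(5)\times SU(5)_\perp$. Let $a_r$ and $t_j$, $r,j=1,\dots,5$, be the weights of the two fundamental representations. The roots are $a_r-a_s$, $t_j-t_k$ and

$$\mathbf{10}:\ a_r+a_s+t_j,\qquad\bar{\mathbf5}:\ -a_r+t_j+t_k ,$$

together with their negatives. Colour corresponds to $r=1,2,3$. We write $(x;y)=\sum x_ra_r+\sum y_jt_j$. For integer entries with $\sum x_r=\sum y_j=0$ this is a lattice vector, and scalar products are Euclidean. Primes refer to the hidden $E_8$.

The K3 flux is $\omega=\sum_j(v_j\otimes t_j+v_j'\otimes t_j')$ with $\sum v_j=\sum v'_j=0$. We build it from five vectors of the Enriques $E_8$ lattice:

$$\begin{aligned}u_1&=\tfrac12(-3,1,1,1,1,1,1,1),\\u_2&=\tfrac12(1,1,1,1,1,1,1,1),\\u_3&=(0,-1,-1,0,0,0,0,0),\\u_4&=\tfrac12(1,1,-1,-1,-1,-1,-1,-1),\\u_5&=\tfrac12(1,-1,1,-1,-1,-1,-1,-1),\end{aligned}\qquad (u_j\cdot u_k)=\begin{pmatrix}4&1&-1&-2&-2\\1&2&-1&-1&-1\\-1&-1&2&0&0\\-2&-1&0&2&1\\-2&-1&0&1&2\end{pmatrix}. \tag{16}$$

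They sum to zero. The map

$$\rho(b_1,\dots,b_8)=(b_1,b_4,b_5,b_2,b_3,b_6,-b_7,-b_8)$$

is a lattice isometry that fixes $u_1-u_2=(-2,0,\dots,0)$. In both models we set

$$v_j'=\rho\,u_j,\qquad Q=3(t_1-t_2)-3(t_1'-t_2'). \tag{17}$$

The $U(1)_A$ charge of a root is $Q\cdot\alpha/3$. The remaining data are:

| | $(v_1,\dots,v_5)$ | $w_1$ | $w_2$ |
|---|---|---|---|
| A | $(u_1,u_2,u_3+u_5,u_4,0)$ | $(0,0,0,1,-1;\,-1,0,0,1,0)$ | $(0,0,0,0,0;\,-1,0,1,1,-1)$ |
| B | $(u_1,u_2,u_3,u_4,u_5)$ | $(0,0,0,1,-1;\,0,-1,1,0,0)$ | $(0,0,0,0,0;\,1,0,0,0,-1)$ |

The Wilson lines have no hidden components.

All three conditions (12) hold. First, $\sum v_j^2=\sum v_j'^2=12$, so $\frac12\int\omega\cdot\omega=-12$. Second, $\omega\cdot Q=3(1-\rho)(u_1-u_2)=0$. Third, $\frac12Q^2=18$, while $w_1\cdot w_2$ equals 2 in model A and 0 in model B.

By (16), none of the vectors $u_j$ or $u_j\pm u_k$ with $j\ne k$ vanishes. The non-Abelian 6d group of model B is thus $SU(5)\times SU(5)'$. In model A the only additional roots with $v_\alpha=0$ are $\pm(a_r+a_s+t_5)$, which extend $SU(5)$ to $SO(10)$. All these roots are orthogonal to $Q$, so (13) holds.

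To find the Abelian factors, let $e_1,\dots,e_8$ be the unit vectors in (16). The $u_j$ span $e_1,e_2,e_3$ and $e_4+\dots+e_8$. The $\rho u_j$ span $e_1,e_4,e_5$ and $e_2+e_3+e_6-e_7-e_8$. The two spaces meet only in the line through $e_1$. Hence $U(1)_A$ is the only massless Abelian factor in six dimensions, in both models.

In four dimensions a generator $\mu$ is massive if $\mu\cdot c\ne0$ in real cohomology. A generator of one $E_8$ with $\mu\cdot c=0$ stays massless [15]. Since $Q^2\neq0$, the $U(1)_A$ boson becomes massive. Hypercharge stays massless, and so does $U(1)_X$ in model A.

Eqs. (14) and (16) give the numbers $n_\alpha$ of pairs. In the table, $\mathbf{10}_j$ and $\bar{\mathbf5}_{jk}$ are labeled by their $t$-weights, and multiplets that are not listed have $n_\alpha=0$ or belong to the 6d gauge multiplet.

| | $\mathbf{10}_1$ | $\bar{\mathbf5}_{13}$ | $\bar{\mathbf5}_{15}$ | $\mathbf{10}_3$ | $\bar{\mathbf5}_{12}$ | $\bar{\mathbf5}_{34}$ | $\bar{\mathbf5}_{35}$ | $\bar{\mathbf5}_{45}$ |
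|---|---|---|---|---|---|---|---|---|
| $M_\alpha$ | 3 | 3 | 3 | 0 | 0 | 0 | 0 | 0 |
| $n_\alpha$ in A | 1 | 0 | 1 | 1 | 3 | 3 | 1 | 0 |
| $n_\alpha$ in B | 1 | 1 | 0 | 0 | 3 | 1 | 1 | 2 |

In particular $n_\alpha=0$ for $\mathbf{10}_2$ and $\bar{\mathbf5}_{23},\bar{\mathbf5}_{24},\bar{\mathbf5}_{25}$, which have $M_\alpha=-3$. There are thus no mirror families.

**Model A.** The multiplets combine into one charged pair of **16**-plets, one neutral pair of **16**-plets and three neutral pairs of **10**-plets of $SO(10)$. This is the non-singlet content of (6). The twist at $\zeta_{\rm I}$ preserves $SO(10)$. The vector $w_1$ removes both sets of $(\mathbf3,\mathbf2)$ gauge bosons and leaves the Pati–Salam group. The vector $w_2$ leaves $SU(5)\times U(1)_X$, and $w_1+w_2$ leaves flipped $SU(5)$. These are the fixed point groups of [1].

The charged pair gives three **16**-plets of zero modes. Among the neutral fields, $\mathbf{10}_3$ and $\bar{\mathbf5}_{12}$ are odd under $w_2$ and drop out. The Wilson line $w_1$ keeps the doublets of $\bar{\mathbf5}_{34}$ and the triplet of $\bar{\mathbf5}_{35}$. The singlet $N^c$ of weight $t_3-t_5$ is even under both Wilson lines. The zero modes charged under $SU(3)\times SU(2)\times U(1)_Y\times U(1)_X$ are

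$$3\times\mathbf{16}+3\times(H_u+H_d)+(D^c+D)+(N^c+N). \tag{18}$$

Here $D^c,D$ are colour triplets, and $N^c,N$ are the fields needed to break $B-L$.

The $SO(10)$ singlets provide an independent check. The visible roots $t_j-t_k$ with $jk=13,14,23,24$ have $n_\alpha=6,4,4,2$, which gives 32 hypermultiplets of unit charge. The hidden sector adds 30 from one pair of $\mathbf{10}+\bar{\mathbf5}$. It adds another 34 from $jk=13,14,15,23,24,25$, where $n_\alpha=3,4,4,2,2,2$. The roots $t_1-t_2$ and $t_1'-t_2'$ give two hypermultiplets of charge two each. The totals, 96 and 4, agree with (6).

**Model B.** Extra split multiplets are hard to avoid with $SO(10)$ in the bulk. The quartic anomaly requires two more **10**-plets than **16**-plets, and with the above twists every neutral **10**-plet has a zero mode. Model B avoids this because $w_2$ commutes with its bulk $SU(5)$ and can remove entire multiplets.

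The Wilson line $w_1$ breaks $SU(5)$ to the Standard Model group. The fields $\mathbf{10}_1$ and $\bar{\mathbf5}_{13}$ give three families. The fields $\bar{\mathbf5}_{12}$, $\bar{\mathbf5}_{35}$ and $\bar{\mathbf5}_{45}$ are odd under $w_2$ and have no zero modes. The field $\bar{\mathbf5}_{34}$ is even under $w_2$, and $w_1\cdot(-a_r+t_3+t_4)$ is even only for $r=4,5$. It gives one pair of doublets and no triplets. The 4d gauge group is $SU(3)\times SU(2)\times U(1)_Y\times SU(5)'$, and the complete list of zero modes with Standard Model charges is

$$3\times(q+u^c+e^c+d^c+l)+H_u+H_d . \tag{19}$$

All other zero modes, namely the moduli, the singlets and the hidden matter, are neutral under the Standard Model group.

## 5 Phenomenology

We first consider the scalar spectrum at leading order in $\alpha'$. Let $V_T$ be the area of the covering torus and $B_\alpha=2\pi M_\alpha/V_T$. For $M_\alpha=0$ the background seen by the root $\alpha$ solves the Hermitian Yang–Mills equations. The gauge and Higgs sectors therefore have supersymmetric spectra.

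For $M_\alpha\ne0$ the fluctuation operator of the gauge field separates on $S\times T^2$. Its eigenvalues are

$$\begin{aligned}m^2&=\nu_1+(2k+1)|B_\alpha|&&\text{along }S,\\m^2&=\nu_0+(2k+1)|B_\alpha|\pm2|B_\alpha|&&\text{along }T^2,\\m^2&=\nu_0+(2k+1)|B_\alpha|&&\text{along spacetime},\end{aligned} \tag{20}$$

with Landau level $k\ge0$. Here $\nu_1$ is an eigenvalue of the fluctuation operator for one-forms on $S$. It is non-negative because the K3 flux is anti-self-dual. The number $\nu_0$ is an eigenvalue of the scalar Laplacian of $L_\alpha$ on $S$. By (13) this bundle has non-zero curvature, so it has no parallel section and $\nu_0>0$.

Let $\nu_{\min}$ be the smallest such $\nu_0$ among the finitely many roots with flux. It depends only on the K3 data. Since $|M_\alpha|\le6$, none of the modes (20) is tachyonic once

$$V_T>12\pi/\nu_{\min}. \tag{21}$$

This holds in the regime where the six-dimensional description applies. The squarks and sleptons are the modes with $\nu_1=0$ and $k=0$. In both models they have the universal mass

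$$m_{\tilde q}^2=m_{\tilde l}^2=6\pi/V_T . \tag{22}$$

Pairing also removes the rank problem found in [5]. Suppose, as in [1, 5, 6], that Yukawa couplings arise from operators without derivatives at the fixed points, with their $U(1)_A$ charge compensated by axions. For each Standard Model field $\kappa$, the zero modes of a pair are the even and the odd sections of a degree-three line bundle $\ell_\kappa$. Together they span $H^0(T^2,\ell_\kappa)\simeq\mathbb C^3$. At each $\zeta_i$ exactly one member of the pair is even. Its value there is the evaluation map $f_i^\kappa:\mathbb C^3\to\mathbb C$. The Higgs wave functions are constant, so a Yukawa matrix has the form

$$y=\sum_ih_i\,f_i^\kappa\otimes f_i^{\kappa'},\qquad\det y=\sum_{i<j<k}h_ih_jh_k\,\Delta^\kappa_{ijk}\Delta^{\kappa'}_{ijk}, \tag{23}$$

where $\Delta_{ijk}=\det(f_i,f_j,f_k)$ and we have used the Cauchy–Binet formula.

The determinant $\Delta^\kappa_{ijk}$ vanishes only if some section vanishes at all three points, that is, if $\ell_\kappa\simeq\mathcal O(\zeta_i+\zeta_j+\zeta_k)$. The four triples of fixed points define four different line bundles. Each of $\kappa$ and $\kappa'$ therefore removes at most one term in (23), and at least two terms remain. Local GUT symmetries do not relate the couplings $h_i$ at different fixed points. For generic couplings all three families are thus massive, without mixing with vector-like states.

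Two problems remain open. First, the operators in (23) are an assumption. In the string models they also carry charges of the other massive $U(1)$ factors, so they must come from singlet expectation values or non-perturbative effects. We have not computed these, and we have not attempted a fit of masses and mixings. Second, as in [1], the flux energy generates a potential for the dilaton and the volume. The configurations become static vacua only if these moduli are stabilized, for instance along the lines of [22]. A torus of GUT size also lies outside the weakly coupled heterotic regime [14]. The anomaly cancellation and the spectra (18) and (19) are independent of the values of the dilaton and the volumes.
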